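# Recursion with Non-Aggregative Composition: Tree-width and Monadic Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperedge-replacement grammars join structures only at elements named by constants. We study *non-aggregative grammars*, whose rules may also join elements picked nondeterministically, by colour, from the structures they combine. These grammars describe all recursive definitions that mix hyperedge replacement with the fusion of boundedly many pairs of elements. They also describe the causal behaviours of Petri nets.

First, we prove that it is decidable whether the language of such a grammar has bounded tree-width. Second, we prove that its monadic second-order theory is decidable if and only if its tree-width is bounded. This does not follow from Courcelle's theorem, because a language of bounded tree-width need not be context-free here. The satisfiability problem turns out to be inter-reducible with reachability in branching vector addition systems. As an application, deciding whether the processes of a Petri net have bounded tree-width is EXPSPACE-complete.

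## 1 Introduction

Tree-width governs the decidability of monadic second-order logic (MSO) on sets of finite structures. A set of unbounded tree-width has an undecidable theory [18]. A set generated by a hyperedge-replacement (HR) grammar, also called *context-free*, has bounded tree-width and a decidable theory [5]. The reason is that HR operations glue their arguments along a fixed, finite interface.

Bozga, Iosif and Zuleger [3] consider a composition without such an interface. Their *fusion* joins elements chosen nondeterministically, subject only to their colours. They decide whether the closure under fusion of a context-free set of connected structures has bounded tree-width, and show that the closure is then context-free. In their setting, fusion is applied freely, after the grammar has finished. It cannot be required or forbidden by the state of a derivation, and its result is never passed back to the grammar.

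We put the nondeterministic choice inside the rules. A rule may *offer* an element under some colour. A later rule may *request* that colour, and then receives any one of the elements on offer. The number of available elements is unbounded, so derivations have both unbounded interfaces and the counting power of Petri nets. Two questions arise:

1. Can one decide whether the language of such a grammar has bounded tree-width?
2. When it does, can one decide which MSO properties the language satisfies?

Both answers are positive (Theorem 9). Hence, for the whole class, bounded tree-width is an effective, necessary and sufficient criterion for the decidability of MSO. We mention two areas of application.

*Recursive definitions with fusion.* Fusion along at most $j$ pairs is a derived operation, for every fixed $j$. It can therefore be nested with HR operations in arbitrary recursive equations. We do not treat single steps that join unboundedly many pairs. These are allowed in [3], where it is shown that at most two pairs are ever joined if the closure has bounded tree-width.

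*Petri nets and reaction systems.* In a process of a Petri net [11], an event consumes arbitrary tokens from its input places, just as a reaction consumes arbitrary molecules of given species. We determine which nets admit MSO verification of their processes, at the same complexity as ordinary boundedness (Theorem 19).

**Related Work.** Besides [3], the closest result is the decidability of tree-width boundedness for an inductive separation logic [2]. Neither setting has counters. Other non-aggregative mechanisms include the fusion of all elements of one colour [6], contextual hyperedge replacement [8] and fusion grammars [14]. String grammars with multisets of resources go back to Rambow [17]. The MSO verification of partial-order runs has been studied for bounded nets [16], and that of unfoldings for safe nets [4]. Our nets are unbounded.

We use the decidability of reachability in branching vector addition systems, recently proved by Bizière, Leroux and Sutre [1]. Three ideas are adapted from elsewhere. Building a grid from two independent joins comes from [3]. Our normal form is a Karp–Miller construction [13, 19]. The exchange argument in Lemma 18 is in the spirit of Euler's theorem and of Esparza's connectivity criterion for communication-free nets [10].

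## 2 Definitions

Trees are finite and ranked, with the root on top. We write $t_u$ for the subtree of $t$ at a node $u$. If $c$ is a descendant of $r$, then $t_r-t_c$ is a *context* with *hole* $c$. Its *spine* is the path from the parent of $c$ to $r$.

### 2.1 Structures and Logic

Structures are finite, over a finite relational signature. The tree-width of a structure is that of its Gaifman graph. Its *incidence graph* has a vertex for each element and a labelled vertex for each tuple. A tuple is joined to each of its entries by an edge, called an *incidence*, labelled with the positions of that entry. The tree-widths of a structure and of its incidence graph bound each other, even if some tuples are listed several times.

MSO is evaluated on incidence graphs, so it can also quantify over sets of tuples. CMSO adds cardinality tests modulo constants. We use the following standard facts.

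**Theorem 1** ([5, 18]).
1. CMSO-definable sets of trees are effectively recognisable. Inverse images of CMSO-definable sets under MSO transductions are effectively CMSO-definable.
2. Given $w$ and a CMSO sentence, one can decide whether it holds in some labelled graph of tree-width at most $w$.
3. If an MSO transduction maps a set of bounded tree-width to graphs that exclude a fixed complete bipartite subgraph, then these graphs have bounded tree-width.
4. A set of structures of unbounded tree-width has an undecidable MSO theory.

### 2.2 Non-Aggregative Grammars

**Definition 2.** A *non-aggregative grammar* $\Gamma$ has finitely many colours, ranked nonterminals and rules. Some nonterminals are *axioms*. A rule $A\leftarrow B[A_1,\dots,A_m]$ consists of:

- a structure $B$, its *body*;
- a tuple of $\mathrm{rank}(A)$ distinct *external* elements of $B$;
- for each $i$, a tuple of $\mathrm{rank}(A_i)$ *attachment* elements of $B$, possibly with repetitions;
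- a list of *requests*, each being an element of $B$ with a colour;
- a set of *offers*, which are distinct non-external elements of $B$, each with a colour.

A *derivation tree* is a tree labelled by rules with matching nonterminals. Each node has its own copy of the body of its rule. The elements of these copies are called *points*.

**Definition 3.** A *derivation* $D=(t,\mu)$ is a derivation tree $t$ with an injective map $\mu$ that assigns to each request an offer of the same colour at a proper descendant. It is *complete* if the nonterminal at its root is an axiom. It has two kinds of *links*:

- a *source link* from each external point of a non-root node to the corresponding attachment point of its parent;
- a *token* from each used offer to its request.

The *value* of $D$ is the disjoint union of the bodies, with the two ends of every link identified. The language $\mathcal L(\Gamma)$ is the set of values of complete derivations.

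Without offers and requests, these are HR grammars.

The *lineage graph* $L=L(D)$ is the disjoint union of the incidence graphs of the bodies, together with the links as edges. Contracting the links gives a graph $I(D)$, which is the incidence graph of the value, possibly with repeated tuples. Links go upwards and each point has at most one outgoing link, so the links form a forest.

For a subgraph $W$ of $L$, we write $W_u$ for its restriction to the vertices placed in $t_u$. A token is *pending at $u$* if its offer lies in $t_u$ and its request does not.

**Example 4.** Store in each nonterminal the set of unary relations that hold at each external element. When an element stops being external, offer it with that set as its colour. To fuse two structures along $j$ pairs, first request $j$ elements in each and make them external. Then attach them pairwise to $j$ elements, and offer these with the unions of the colours.

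**Example 5.** For a Petri net, take the places as colours and one nonterminal of rank $0$. A nullary rule offers the initial conditions. Each transition has a unary rule that creates an event, requests its input conditions and offers its output conditions. The language is the set of finite processes of the net.

### 2.3 Plans and Counters

A *branching vector addition system with states* (BVASS) has finitely many rules $(q;q_1,\dots,q_m;r,o)$, where $r,o\in\mathbb N^d$. From configurations $(q_i,v_i)$ with $\sum v_i\ge r$, such a rule derives $(q,\sum v_i-r+o)$.

**Theorem 6** ([1]). It is decidable whether a given configuration of a BVASS is derivable.

The result is stated in [1] without states, which are encoded by extra counters in the usual way. We apply it through the following notion.

**Definition 7.** A *plan* is a labelled tree together with a labelled graph $H$ whose vertices are placed at its nodes. Every edge of $H$ joins vertices at equal or adjacent nodes. Some vertices are coloured *lower ports* or *upper ports*. A *matching* $\nu$ is a colour-preserving bijection between lower and upper ports that puts each lower port strictly below its partner. We write $H+\nu$ for $H$ with the matched pairs added as specially labelled edges.

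With finitely many labels and at most $\beta$ vertices per node, plans are trees over a finite alphabet. Then $H$ is obtained from the plan by an MSO transduction, and has tree-width below $2\beta$. A set of such plans is *regular* if it is CMSO-definable.

Let $g(v,\gamma)$ be the number of lower ports of colour $\gamma$ strictly below $v$, minus the number of upper ports of colour $\gamma$ at or below $v$. In any matching, this is the number of pairs of colour $\gamma$ that pass through $v$ without ending there. The label of $v$ may contain *tests* of the form $g(v,\gamma)>0$.

**Lemma 8.** It is decidable whether a regular set contains a plan that has a matching and passes its tests.

*Proof.* By matching greedily from the leaves, a matching exists iff $g\ge0$ everywhere, $g$ vanishes at the root, and the root has no lower port. Equip a tree automaton for the set with one counter per colour. At each node, subtract the upper ports and one unit per test. Then add the lower ports and one unit per test. By Theorem 6, we can decide whether an accepting state is derivable with all counters zero. ∎

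## 3 The Tree-width and the Theory of a Non-Aggregative Language

**Theorem 9.** Let $\Gamma$ be a non-aggregative grammar.
1. It is decidable whether $\mathcal L(\Gamma)$ has bounded tree-width.
2. One algorithm decides, given $\Gamma$ such that $\mathcal L(\Gamma)$ has bounded tree-width and a CMSO sentence $\varphi$, whether some structure in $\mathcal L(\Gamma)$ satisfies $\varphi$.
3. If $\mathcal L(\Gamma)$ has unbounded tree-width, then its MSO theory is undecidable.

We first outline the proof. It shows that three conditions are equivalent:

- **(A)** $\mathcal L(\Gamma)$ has unbounded tree-width;
- **(B)** derivations contain arbitrarily many disjoint copies of a small pattern of tokens;
- **(C)** one derivation contains enough cycles through tokens, avoiding certain elements called hubs.

Permuting tokens gives (B) ⇒ (A). Pumping gives (C) ⇒ (B), and (C) is decidable. If (C) fails, we encode each derivation by a plan whose matching consists of bridges. This bounds the tree-width, which proves (A) ⇒ (C). It also reduces CMSO satisfiability to Lemma 8.

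### 3.1 Building Grids

Let $M$ be a set of tokens pending at a common node. Let $I^M$ be obtained from $L$ by deleting $M$ and contracting the other links. Each token of $M$ has a *lower end* and an *upper end* in $I^M$. The precise form of the second condition is:

> **(B)** For every $n$, some complete derivation has a set $M=\{x_1,y_1,\dots,x_n,y_n\}$ of $2n$ tokens pending at a common node, with all $x_i$ of one colour and all $y_i$ of one colour. Moreover, $I^M$ has disjoint connected subgraphs $P_1,\dots,P_n$ such that $P_i$ contains both ends of $x_i$ and both ends of $y_i$.

**Lemma 10.** (B) implies (A).

*Proof.* Take $n=s^2$. Give the offer of $x_i$ to the request of $x_{i+1}$, and the offer of $y_i$ to the request of $y_{i+s}$, with indices modulo $n$. This yields a derivation $D'$, because all these offers lie below all these requests.

A lower end in $I^M$ belongs to only one token of $M$, and is not an upper end. An upper end belongs to at most two tokens of $M$. Hence each vertex of $I(D')$ merges at most three vertices of $I^M$, and lies in the images of at most three of the $P_i$.

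These images are connected, and the image of $P_i$ meets those of $P_{i+1}$ and $P_{i+s}$. In a tree decomposition of $I(D')$, replace each bag by the set of indices of the images it meets. This gives a decomposition of the $s\times s$ grid, with bags at most three times larger. ∎

### 3.2 Saturated Grammars

Pumping requires a supply of spare offers. Suppose that each nonterminal $A$ comes with a set $\Omega(A)$ of colours. A *reserve of size $n$* in a derivation of $A$ is a designated set of unused offers, $n$ of each colour in $\Omega(A)$.

**Definition 11.** A grammar with such sets is *saturated* if the following hold.

- **(S1)** In each rule $A\leftarrow B[A_1,\dots,A_m]$, the set $\Omega(A)$ contains every $\Omega(A_i)$ and the colours of all requests and offers.
- **(S2)** For each such rule and each $n$, there is $n'$ with the following property. Any derivations of $A_1,\dots,A_m$ with reserves of size $n'$ are subderivations of a derivation of $A$ with a reserve of size $n$. Their unused offers outside their reserves remain unused and outside the new reserve.
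- **(S3)** Every nonterminal has derivations with arbitrarily large reserves.

**Lemma 12.** From $\Gamma$ one can compute a saturated grammar $\Gamma'$ with the same language. If $\Gamma'$ satisfies (B), then so does $\Gamma$.

The proof is in Appendix A. Until the end of Section 3.6, $\Gamma$ is saturated and $k$ is its maximal rank.

### 3.3 Zones and Hubs

Two nonterminals are *equivalent* if they lie in the same strongly connected component of the graph with edges $A\to A_i$ for all rules. By (S1), equivalent nonterminals have the same set $\Omega$.

A *region* of a derivation tree is a maximal connected set of nodes with equivalent nonterminals. A *fork* is a node with at least two children in its region. The forks of a region and their ancestors within the region form its *core*. The rest of the region splits into paths, called *stems*. The lowest node of a stem is its *foot*. Stems and non-empty cores are called *sectors*.

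**Definition 13.** *Zones* are obtained by merging the sector of each foot with the sectors of its children. Let $Z$ be a zone with top node $z$. Its *anchors* are the external points of the top nodes of its sectors, and all points of its feet. A *hub* of $Z$ is a connected component of the links of $L_z$ that contains an anchor.

A branch meets at most twice as many sectors as there are nonterminals. So there are computable bounds on the number of zones along a branch, on the number $\sigma$ of sectors in a zone, and on the number $h$ of anchors of a zone. Put $K=k(\sigma+1)+2$. The third condition is:

> **(C)** Some complete derivation has a zone $Z$ with top $z$, a node $u\in Z$, and $K$ tokens of $L_z$ pending at $u$, with the following property. After deleting these tokens and the hubs of $Z$ from $L_z$, the ends of these tokens all lie in one connected component.

**Lemma 14.** Condition (C) is decidable.

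*Proof.* View a derivation as a plan with a matching, with a port for each request and each used offer. Add labels that specify:

- the node $u$, and the two ports of each of the $K$ tokens, which receive private colours;
- a set $U$ of vertices of $L_z$ that contains the ends of these tokens and no anchor, such that every link of $L_z$ has both or neither of its ends in $U$;
- for each of these ends, a unit flow to it from the first one, with values in $\{-1,0,1\}$, which stays in $U$ and avoids the $K$ tokens.

For each token, write into the colour of both its ports whether it lies in $L_z$, whether its ends are in $U$, and its flow values. All the requirements then become regular properties of the plan.

Such a set $U$ avoids the hubs, and the flows certify connectivity. Conversely, given (C), take for $U$ the complement of the hubs. Lemma 8 concludes. ∎

**Lemma 15.** (C) implies (B).

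*Proof.* Let $D=(t,\mu)$, $Z$, $z$ and $u$ witness (C).

*Parts and frames.* We partition $t_z$, without the feet of $Z$, into *parts*. Consider a sector of $Z$ with top $r$. Let $u'=u$ if $u$ lies in this sector, and $u'=r$ otherwise. Each part of the sector is contained in a context $t_r-t_c$, called its *frame*, whose hole $c$ lies in the region of $r$.

- A stem with foot $f$ has the parts $t_{u'}-t_f$ and $t_r-t_{u'}$. Their frames have holes $f$ and $u'$, respectively.
- For a core, choose a fork of the region in $t_{u'}$, with children $c_1,c_2$ in the region. The parts are $t_{c_1}$, $\;t_{u'}-t_{c_1}$ and $t_r-t_{u'}$. Their frames have holes $c_2$, $c_1$ and $u'$, respectively.

Order the parts of a sector as listed, after those of the sectors below it. Since a request lies above its offer, we have:

> (∗) If a token goes from a part $\pi$ to another part $\pi'$, then $\pi$ precedes $\pi'$. Its request lies on the spine of the frame of $\pi'$. It also lies on the spine of the frame of $\pi$, or above that frame.

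*Finding the pattern.* A source link between non-hub points of different parts must leave $u$ or one of the nodes $c_1$. There are at most $K-2$ such links. Deleting them splits the component given by (C) into at most $K-1$ components.

The $K$ tokens form a multigraph on these components with more edges than vertices. So some connected component of this multigraph has two edges $x,y$ whose removal leaves it connected. We obtain a connected subgraph $P$ of $L_z-\{x,y\}$ that contains the four ends of $x$ and $y$, avoids the hubs, and has no source link between different parts. It has no vertex at a foot of $Z$, since all points there are anchors.

*Pumping.* Fix $n$. For each sector of $Z$, from the bottom up, we build a derivation of the nonterminal at its top, with a reserve as large as needed.

For a core, start from a derivation given by (S3). For a stem, start by applying (S2) to the rule of the foot and the derivations already built for its children. Then, for each part of the sector in order, stack $n$ copies of its frame on top, numbered $1,\dots,n$. Where nonterminals do not match, insert a context whose spine uses only equivalent nonterminals, with arbitrary derivations on its sides. Finally, apply (S2) and (S3) along the path from $z$ to the root of $t$, to obtain a complete derivation.

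The requests of the stacked contexts are served as follows.

- In each copy of a frame, keep the tokens of $D$ whose request lies in the frame but off its spine.
- Consider any other token of $P$, or $x$, or $y$, going from a part $\pi$ to a part $\pi'$, possibly the same. For each $i$, join its offer in the $i$-th frame of $\pi$ to its request in the $i$-th frame of $\pi'$. By (∗), the offer is still unused and lies below the request.
- Serve all remaining requests on the spines from the reserve. By (S1) they have suitable colours, and their number does not depend on the size of the reserve.

All other offers of the copies remain unused. We have obtained $n$ copies of $P$, $x$ and $y$.

*Disjointness.* Say that a point has *index $i$* if it is a copy of a non-hub point in an $i$-th frame. A link that leaves such a point ends at a point of index $i$. For tokens this holds by construction. For source links it holds because the external points at the top of a frame are anchors. Hence points of different indices are never identified, and the copies of $P$ stay disjoint when links are contracted.

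Finally, all copies of $x$ and $y$ are pending at the node plugged into the first frame of the last part of the sector of $u$. This proves (B). ∎

### 3.4 Removing the Cycles through Hubs

In this subsection and the next, we assume that (C) fails. Let $D$ be a complete derivation.

We delete incidences from $L$, treating the zones from the top down. For a zone $Z$ with top $z$, repeatedly delete an incidence at a hub point of $Z$ that lies on a cycle of the current graph within $t_z$. Let $W$ be the final graph. For every zone $Z$ with top $z$:

- **(W1)** No cycle of $W_z$ contains a hub point of $Z$.
- **(W2)** The ends of each incidence deleted for $Z$ are connected in $W_z$.

For (W1), links form a forest, so a cycle through a hub must leave it by an incidence. For (W2), every later deletion is either outside $t_z$ or on a cycle within $t_z$.

Let $W^\circ$ be $W$ with its bridges deleted. A *piece at $u$* is a connected component of $W^\circ_u$. Its *exits* are the edges of $W^\circ$ that have exactly one end in it. They are links leaving $t_u$.

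**Lemma 16.** There is a constant $c$, computable from $\Gamma$, such that every piece has at most $c$ exits.

*Proof.* Pieces at the root have no exits. An exit of a piece at any other node either ends at the parent or is an exit of the enclosing piece at the parent. Only boundedly many links end at one node, and a branch meets boundedly many zones. So it suffices to treat one zone $Z$ with top $z$, assuming that pieces at $z$ have at most $b$ exits.

Let $Q$ be a piece at $u\in Z$, and let $Q'$ be the piece at $z$ that contains it. We use two observations.

(i) *If $F$ is a connected subgraph of $W_z$, then at most $b$ edges of $Q'$ are bridges of $W_z$, lie outside $F$ and have an end in $F$.*

The sides of these bridges away from $F$ are pairwise disjoint. Each of these bridges lies on a cycle of $W$. That cycle must leave the far side through an exit of $Q'$.

(ii) *If $F$ is a connected subgraph of $L_u$ that avoids the hubs, then fewer than $2K$ tokens pending at $u$ start in $F$ and lie on hub-free cycles of $L_z$.*

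Let $Y$ be the set of these tokens. Let $\Lambda$ be the component containing $F$ in $L_z$ minus the hubs. Every component of $\Lambda-V(F)$ that is entered by a token of $Y$ is joined to $F$ by at least two edges. For each such component keep one joining edge, outside $Y$ if possible, and delete all other tokens of $Y$. This deletes at least half of $Y$ and leaves $\Lambda$ connected. Since (C) fails, $|Y|/2<K$.

We now count the exits of $Q$. At most $k$ are source links, and at most $b$ are exits of $Q'$. At most $b$ are bridges of $W_z$, by (i). The others are tokens on cycles of $W_z$, and these cycles avoid the hubs by (W1). By (ii), fewer than $2K$ of these tokens start in each component of $Q$ minus the hubs.

If $Q$ meets a hub, then each of these components is joined to a hub by an incidence of $Q$. This incidence is a bridge of $W_z$, by (W1). By (i), each hub has at most $b$ such incidences. So there are at most $hb+1$ components, and $Q$ has at most $k+2b+2K(hb+1)$ exits. ∎

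### 3.5 Packing Tokens into Bridges

**Lemma 17.** If (C) fails, one can compute a regular set $\mathcal P$ of plans and an MSO transduction $\theta$ with the following properties.

1. For every matching $\nu$ of a plan in $\mathcal P$, the graph $\theta(H+\nu)$, if defined, is $I(D)$ for some complete derivation $D$.
2. Every such $I(D)$ arises in this way from a matching whose edges are all bridges of $H+\nu$.

*Proof.* *The plans.* The tree of a plan is a derivation tree $t$ with an axiom at the root. The graph $H$ contains the vertices and source links of the lineage graph, and some of its incidences.

Each vertex is labelled with its *depth*, the number of zones on the path from its node to the root. The anchors of a zone of depth $\ell$ have distinct names $(\ell,j)$, with $j\le h$. For each missing incidence, one such name is recorded as a *tag* at both of its ends. The tuple vertex also records the positions concerned.

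In addition, $H$ has boundedly many ports and coloured *stations* at each node. The colour of a port is a tuple of at most $\max(c,1)$ colours of $\Gamma$, and the port has one numbered *slot* for each entry. A *sender* is an offer of $t$ or a station. A *receiver* is a request of $t$ or a station. Labelled edges make the following connections, always between equal colours:

- each receiver is fed by exactly one sender at a child node or one slot of an upper port at its own node;
- each sender feeds at most one receiver at the parent node or one slot of a lower port at its own node, and each station feeds exactly one;
- each slot is used exactly once.

All these conditions are regular.

*The transduction.* Given a matching, connect corresponding slots of matched ports. Tracing back from a request of $t$ then leads strictly downwards to an offer of the same colour, and distinct requests lead to distinct offers. This defines a derivation $D$. Its lineage graph, without the missing incidences, is MSO-definable in $H+\nu$.

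In this graph, $\theta$ checks that each vertex with tag $(\ell,j)$ is joined to an anchor named $(\ell,j)$ by a path of vertices of depth at least $\ell$. If the vertex is a point, the path must consist of links.

Such a path stays in the subtree of one zone of depth $\ell$, which has only one anchor of that name. So the two ends of a missing incidence reach the same anchor, and the point is linked to it. The transduction attaches the tuple vertex to this anchor and contracts all links. The result is $I(D)$, which proves the first claim.

*Encoding a derivation.* Given $D$, start from the graph $W$ of Section 3.4. Tag each incidence deleted for $Z$ with an anchor of the hub concerned. By (W2), the checks of $\theta$ will succeed. It remains to route the tokens.

A *cell* is a pair of a node $v$ and a piece at $v$ that contains a vertex placed at $v$. Each vertex thus has a cell at its own node. If a cell has exits, its *successor* is the enclosing cell at the lowest node where one of these exits ends. The successor relation is a forest.

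For each link of $W^\circ$, the chain of successors from the cell of its lower end reaches the cell of its upper end. Subdivide each token of $W^\circ$ by a station in every intermediate cell. Now each edge stays within a cell or goes from a cell to its successor. By Lemma 16, at most $c$ edges leave a cell for its successor.

If the successor is at the parent node, keep these edges. Otherwise they all come from tokens. In that case, route them through the slots of one new lower port, placed in the cell, and one new upper port, placed in the successor. Match these two ports. Finally, give each token that is a bridge of $W$ its own matched pair of ports, with one slot.

Each node has boundedly many cells. Boundedly many cells have their successor there, because each of them has an exit ending at that node. So the numbers of stations and ports per node have computable bounds, which we use in the definition of $\mathcal P$.

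A matched pair made for a cell is the only edge between that cell and its successor. Since successors form a forest, it is a bridge of the modified component of $W^\circ$. Different components are still joined only along the bridges of $W$. Hence all matched pairs are bridges of $H+\nu$. ∎

### 3.6 Matchings Made of Bridges

**Lemma 18.** Given a regular set of plans and a CMSO sentence $\psi$, one can decide whether some plan in the set has a matching $\nu$, consisting of bridges of $H+\nu$, such that $H+\nu\models\psi$.

*Proof.* The matching consists of bridges iff it forms a forest on the components of $H$. In that case every block of $H+\nu$ is a single edge or lies in $H$. So the tree-width of $H+\nu$ is bounded by a known number $w$.

*Making $\psi$ local.* Consider the types of graphs with one distinguished vertex, with respect to the quantifier rank and moduli of $\psi$. There are finitely many, and each is defined by a sentence. By Theorem 1(2), we can compute a representative $R_\tau$ of each type $\tau$ that occurs at tree-width at most $w$. By the standard composition theorem [5], replacing one side of a bridge by a pointed graph of the same type preserves the type of the whole.

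Root each tree of the forest. Each matched pair then has a *child port* and a *parent port*. Refine its colour by recording which port is which, and the type of the child side, pointed at the child port.

For an arbitrary plan with refined colours, let $H^+$ be obtained by attaching a copy of $R_\tau$, through a matching edge, to each parent port of type $\tau$. Require that:

- each component of $H$ has at most one child port; those without one are called *roots*;
- each component of $H^+$ with a child port, pointed at that port, has the type recorded there;
- the union of the remaining components of $H^+$ satisfies $\psi$.

These conditions are regular, by Theorem 1(1). Call a matching *acyclic* if, from every component, following child ports to their partners leads to a root. Every solution gives a refined plan with an acyclic matching. Conversely, for an acyclic matching, induction from the leaves of the forest shows that the recorded types are correct and that $H+\nu\models\psi$.

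*Detecting acyclic matchings.* Take a refined plan that has a matching. We define a directed multigraph whose vertices are the components of $H$ and the pairs $(v,\gamma)$ of a node and a refined colour. Write $v^+$ for the parent of $v$. If the lower ports of colour $\gamma$ are child ports, add:

- for each lower port of colour $\gamma$ at $v$, an arc from its component to $(v^+,\gamma)$;
- $g(v,\gamma)$ arcs from $(v,\gamma)$ to $(v^+,\gamma)$;
- for each upper port of colour $\gamma$ at $v$, an arc from $(v,\gamma)$ to its component.

For the other colours, add the same arcs reversed. Every pair $(v,\gamma)$ has equal in-degree and out-degree. Roots have out-degree $0$, and other components have out-degree $1$.

We claim that an acyclic matching exists iff every component can reach a root in this multigraph. Necessity is clear, because each matched pair gives a directed path.

For sufficiency, choose at each pair $(v,\gamma)$ a bijection from incoming to outgoing arcs. Let an arc that enters a non-root component be followed by the outgoing arc of that component. Every directed cycle passes through a component. So each choice determines a matching, which is acyclic iff the map "next arc" has no cycle.

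Take a choice with the fewest cycles, and suppose that it has one. Among such choices, take one in which some cycle $C$ visits a vertex $p$ as close to a root as possible. Let $e$ be the first arc of a shortest path from $p$ to a root. Then $e\notin C$, so $p$ is a pair $(v,\gamma)$. At $p$, exchange the predecessors of $e$ and of an arc of $C$ leaving $p$.

- If the old trajectory from $e$ avoids $C$, then $C$ is absorbed into that trajectory, and the number of cycles drops.
- Otherwise $C$ is replaced by a cycle through $e$, which comes closer to a root.

Both cases contradict the choice, and the claim follows.

Finally, add tests $g(v,\gamma)>0$ to the plan. Require that every component reaches a root, using arcs of the second kind only where they are tested. This is a regular condition, so Lemma 8 applies. ∎

**Proof of Theorem 9.** By Lemma 12, assume that $\Gamma$ is saturated. If (C) holds, then the tree-width is unbounded, by Lemmas 15 and 10.

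Suppose that (C) fails. By Lemma 17, each $I(D)$ is the image under $\theta$ of a graph $H+\nu$ whose matching consists of bridges. These graphs have bounded tree-width. The tuple vertices of $I(D)$ have bounded degree, so $\mathcal L(\Gamma)$ has bounded tree-width by Theorem 1(3). Thus (A), (B) and (C) are equivalent, and Lemma 14 gives the first point.

For the second point, use Theorem 1(1) to compute a sentence $\psi$ saying that $\theta$ is defined and that the structure it represents satisfies $\varphi$. By Lemma 17, $\varphi$ has a model in $\mathcal L(\Gamma)$ iff Lemma 18 answers positively for $\mathcal P$ and $\psi$. The third point is Theorem 1(4). ∎

### 3.7 Petri Nets and the Limits of the Result

By Lemmas 10 and 12, the equivalence of (A) and (B) holds for every grammar, saturated or not. For the grammars of Example 5, it gives an optimal algorithm.

**Theorem 19.** Deciding whether the finite processes of a Petri net have bounded tree-width, or equivalently a decidable MSO theory, is EXPSPACE-complete.

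The proof is in Appendix A. The next proposition shows that the appeal to Theorem 6 cannot be avoided. It also shows that a very simple definable recolouring already destroys decidability.

**Proposition 20.**
1. BVASS reachability reduces to first-order satisfiability in non-aggregative languages of tree-width $0$.
2. Some non-aggregative language of tree-width $0$ is not context-free.
3. If a rule may also withdraw all offers of a given colour, then tree-width boundedness is undecidable.

*Proof.* Simulate each counter of a BVASS by isolated offers of one colour. Mark offered and requested elements by unary relations. The configuration reached is then given by the numbers of elements of each colour that are offered but not requested. That these numbers vanish is a first-order property, which proves (1).

For (2), take a system with a non-semilinear reachability set [12]. In a context-free set, the sizes of definable subsets form a semilinear set [5].

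For (3), simulate a reset net in the same way. Add a final phase that repeatedly requests two elements, joins them by an edge and offers them again. If the net is bounded, then boundedly many elements receive edges. Otherwise the language contains arbitrarily large cliques. Boundedness of reset nets is undecidable [9]. ∎

## 4 Conclusions and Future Work

We have shown that nondeterministic, colour-controlled joins can be placed anywhere in a recursive definition without losing the decidability of tree-width boundedness. Bounded tree-width no longer implies context-freeness, but it still characterises the decidability of MSO, through branching vector addition systems.

Three questions remain open. The first is the complexity of tree-width boundedness for general grammars, which we have settled only for Petri nets. The second is whether boundedness remains decidable when every offer must be used. The third concerns rules that join unboundedly many pairs across two arguments in one step. Their counters resemble those of extended branching vector addition systems, for which reachability is left open in [1].

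## A Proofs

**Proof of Lemma 12.** A *label* is a pair $(A,w)$, where $w$ maps colours to $\mathbb N\cup\{\omega\}$. Let $\Omega(w)$ be the set of its $\omega$-coordinates. Consider a rule $\rho$ whose requests and offers are counted by vectors $r$ and $o$. On arguments $(A_i,w_i)$ with $\sum w_i\ge r$, its *plain result* is $(A,w)$, where $w=\sum w_i-r+o$.

*A finite automaton.* Starting with no labels, treat each rule and each admissible tuple of known labels once, adding one transition. Suppose that earlier transitions form a path, possibly empty, from a label $(A,w')$ to one of the arguments, where $w'\le w$ and $w'(\gamma)<w(\gamma)<\omega$ for some $\gamma$. Then choose one such path and *accelerate*: the target is $(A,\hat w)$, obtained from $w$ by putting $\omega$ at all such $\gamma$. Otherwise the target is the plain result.

This construction terminates. If not, König's lemma gives an infinite sequence of distinct labels, each an argument of the transition that created the next. Along it, $\Omega$ eventually stabilises, so accelerations cease. By Dickson's lemma, two later labels have the same nonterminal and increasing vectors. This forces an acceleration, a contradiction.

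Afterwards, add a *loop* for each accelerating transition. Take its path from $(A,w')$ to $(A,w)$, keep the side arguments, and raise all labels on the path to $\omega$ on $\Omega(\hat w)$. The result is a cycle of plain transitions through $(A,\hat w)$.

Every derivation of $\Gamma$ can be labelled consistently with the transitions. In any such labelling, the finite coordinates at a node count exactly the unused offers of its subderivation.

*The grammar.* The nonterminals of $\Gamma'$ are the labels, with $\Omega(A,w)=\Omega(w)$. Its axioms are the labels of the axioms of $\Gamma$. For each finite coordinate $\gamma$, the nonterminal $(A,w)$ has $w(\gamma)$ additional external elements, which *hold* the unused offers of that colour.

Each transition yields all variants of its rule of the following form.

- Some requests are served by elements of the right colour held by the arguments. This is mandatory for colours that are finite in all arguments.
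- The remaining held elements and the offers of the rule are held if their colour is finite in the target, and are offered otherwise.

Derivations of $\Gamma'$ thus correspond to labelled derivations of $\Gamma$, with initial segments of tokens replaced by source links. This correspondence preserves values and the graphs $I^M$. So the languages agree, and (B) transfers from $\Gamma'$ to $\Gamma$.

*Saturation.* Property (S1) holds by construction. We prove (S2) and (S3) by induction on the order in which transitions were added. For a plain transition, serve the requests from the reserves.

For an accelerating transition, apply $\rho$ and then its loop $n$ times. The side arguments have derivations by induction. Serve requests with colours in $\Omega(w)$ from the reserves. All other colours are counted exactly along the original path, which can be run from $w'$ and adds $w-w'\ge0$. So the loop can be repeated, and each round gains an offer of every colour in $\Omega(\hat w)\setminus\Omega(w)$. This gives (S2) for the transition, and hence (S3) for its target. ∎

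**Proof of Theorem 19.** *Upper bound.* For a net, (B) says that there are places $p,q$ with the following property for every $n$. Some firing sequence, split into two phases, has a process with $p$-conditions $x_1,\dots,x_n$ and $q$-conditions $y_1,\dots,y_n$, all produced in the first phase and consumed in the second. Moreover, there are $n$ disjoint trees of events and other conditions, the $i$-th containing the producers and consumers of $x_i$ and $y_i$. We call these four roles the *ends* of the tree.

Take the trees minimal. A *fragment* is a connected component of the part of a tree produced so far. Summarise it by the multiset $S$ of places of its unconsumed conditions and the set $E$ of ends it contains. Each unconsumed condition leads to a different missing end, so $|S|+|E|\le4$.

For each $p,q$, build a net that simulates the given one and records the phase. It has a place for each summary $(S,E)$, and two places $X,Y$ for the conditions $x_i,y_i$. Besides its ordinary copy, each transition has variants that do the following.

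- They consume up to four fragments, using one condition from each as an input.
- They may put one output in $X$ and one in $Y$ during the first phase, and may take one input from each during the second.
- They produce a single fragment. It contains the unused conditions of the consumed fragments and some chosen outputs. Its set of ends is the disjoint union of the old sets and the ends just met.

All other inputs and outputs use the ordinary places. Each variant is specified by a constant number of choices, so the net has polynomial size.

If (B) holds with $p,q$, then the place with $S=\emptyset$ and all four ends is unbounded. Conversely, $n$ tokens on this place give $n$ disjoint connected sets of events, each with four ends. All tokens of $X$ and $Y$ are produced before any is consumed. So they can be reassigned to let each set consume the two that it produced, which gives (B). Place boundedness is in EXPSPACE [7].

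*Lower bound.* Boundedness of Petri nets is EXPSPACE-hard [15]. Given a net, add a place $s$, transitions that move a token from any place to $s$, and a transition that consumes and produces two tokens on $s$.

If the original net is bounded, then so is the new one. The successive markings of a firing sequence, with the intervening events, then give a path decomposition of bounded width for its process. Otherwise $s$ can receive arbitrarily many tokens, and the last transition builds arbitrarily large walls from them. ∎
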